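# Scalar Hamiltonian difference operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local shift-invariant Poisson brackets in one lattice field, in every order, both for commuting and for non-commuting variables. In the commutative case every bracket is constant in a suitable coordinate or belongs to one of three explicit families. We deduce the classification of all compatible pairs. Up to explicit substitutions, the only scalar lattice equations with a local bi-Hamiltonian structure are linear equations and the Volterra hierarchy. In the non-commutative case every double Poisson bracket of positive order is constant after a Möbius transformation.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain. Let $\mathcal V$ be the field of meromorphic functions of finitely many variables $u_n\in\Omega$, $n\in\mathbb Z$, with the shift $Su_n=u_{n+1}$. A *lattice matrix* is a skew-symmetric matrix $P=(P_{ij})_{i,j\in\mathbb Z}$ of functions with $P_{i+1,j+1}=SP_{ij}$ and with $P_{0n}=0$ for large $n$. Its *order* is the largest $N$ with $P_{0N}\ne0$.

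A *scalar local Poisson bracket* is a bracket $\{f,g\}=\sum\partial_if\,P_{ij}\,\partial_jg$, with $P$ a lattice matrix, that satisfies the Jacobi identity. It is the same thing as a scalar local Hamiltonian difference operator, or a multiplicative Poisson $\lambda$-bracket in one variable [DKVW].

### Previous results

**Commuting variables.** Dubrovin [D] described the non-degenerate brackets of order 1 with any number of components. See [CV, DGV] for recent work in that order. De Sole, Kac, Valeri and Wakimoto [DKVW] classified scalar brackets of order at most 5. Their list has eight items, and the proof is written out up to order 4.

Parodi [Pa] studied arbitrary order. He found the form of the leading coefficient, and described, through systems of polynomial equations, the brackets whose entries are linear combinations of its shifts. His analysis sets aside the other lower-order terms, so his normal form does not contain, for example, items (vi) and (viii) of [DKVW]. He gave necessary conditions for compatibility and raised the problem of classifying bi-Hamiltonian lattice equations. Carpentier (see [DKVW]) and Casati and Wang [CW1] observed that the Lenard–Magri scheme for known low-order pairs leads back to the Volterra lattice.

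**Non-commuting variables.** Fairon and Valeri [FV] and Casati and Wang [CW3] introduced double multiplicative Poisson vertex algebras. In one variable, [CW3] classifies order 1, and [FV, Proposition 4.8] classifies the brackets involving only $\lambda^{N}$ and $\lambda^{-N}$.

### New results

Write $\bar f(z)=f(1/z)$, and let $[f]_j$ be the coefficient of $z^j$ in $f$. Divisibility refers to Laurent polynomials. Given $a(z)=\sum_{n=0}^sa_nz^n$ with $s\ge1$ and $a_0a_s\neq0$, substitute
$$x_n=\sum_i a_{n-i}\log w_i. \tag{1.1}$$
For $\ell=\sum\ell_iz^i$ put $w^\ell=\prod w_i^{\ell_i}$. If $\ell=\bar a\,\xi$, then $w^\ell=\exp\sum\xi_nx_n$ is a function of $x$.

Given also a rational function $\lambda(z)$ and a lattice matrix $Q(w)$, put
$$\{x_i,x_k\}=[a\bar a\lambda]_{i-k}+\sum_{\alpha,\beta}a_{i-\alpha}\,a_{k-\beta}\,\frac{Q_{\alpha\beta}}{w_\alpha w_\beta}. \tag{1.2}$$

**Theorem 1.** *After restriction to a disc and a change of coordinate $x_n=x(u_n)$, every scalar local Poisson bracket is either constant or given by (1.2) with data of exactly one of the following types. Entries $Q_{0n}$, $n>0$, that are not listed vanish.*

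| Type | $\lambda(z)$ | $Q$ | Condition on $a$ |
|---|---|---|---|
| A | $0$ | $Q_{0n}=q_n\in\mathbb C$, not all zero | $a$ divides $1+z^n$ whenever $q_n\ne0$ |
| B | $\kappa\dfrac{z^m-1}{1+z^m}$ | $Q_{0m}=q$ | $a$ divides $1+z^m$, which divides $a\bar a$ |
| C | $\kappa\dfrac{z^{2b}-1}{1-z^b+z^{2b}}$ | $Q_{0,2b}=c\,w_b,\ \ Q_{0,3b}=q$ | $a$ divides $1-z^b+z^{2b}$, which divides $a\bar a$ |

*Here $m,b\geq1$, $\kappa q\ne0$ and $c^2=\kappa q$. Conversely, all such data define Poisson brackets, of order $\deg a+\operatorname{ord}Q$. The data are unique up to rescaling $a$ and rescaling $w$.*

In orders at most 5 this recovers the list of [DKVW]. For generic parameters, their items (ii) and (iv) have type A, items (iii), (v) and (vii) have type B, and items (vi) and (viii) have type C. An example beyond their range is $b=2$, $a=z^2-\sqrt{-1}\,z-1$, of order 8.

The three types have a simple interpretation, which the proofs do not use. Type A is a reduction of a constant bracket in $w$. For $m=1$, the pair $(\lambda,Q)$ of type B is that of the $q$-Virasoro Poisson algebra [FR]. For $b=1$, type C has the form of its $A_2^{(2)}$ analogue [BL, K].

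An equation $\dot x_n=S^nF$ is *Hamiltonian* if $F=\sum_n\{x_0,S^nH\}$ for some function $H$. The Volterra hierarchy, which starts with $\dot U_0=U_0(U_1-U_{-1})$, is Hamiltonian for the two brackets
$$\{U_0,U_1\}_1=U_0U_1;\qquad \{U_0,U_1\}_2=U_0U_1(U_0+U_1),\quad\{U_0,U_2\}_2=U_0U_1U_2. \tag{1.3}$$
To *$m$-stretch* these formulas means to replace $U_n$ by $U_{mn}$.

**Theorem 2.** *In a suitable local coordinate $x$, every two-dimensional linear space of scalar local Poisson brackets is one of the following.*

1. *A space of constant brackets.*
2. *A space of brackets of type A with a common $a$.*
3. *The space obtained from type B by fixing $a,m$ and letting $\kappa,q$ range over $\mathbb C$.*

*Let an equation be Hamiltonian for two independent brackets of the space. In case 1 it is affine linear. In case 2 it is the image under (1.1) of an affine linear equation for $w$. In case 3, $U_n=1/(w_nw_{n+m})$ evolves by a linear combination of the $m$-stretched Volterra flows, and all such combinations occur.*

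For the non-commutative result, let $\Bbbk$ have characteristic zero and let $\mathcal A=\Bbbk\langle u_n^{\pm1}: n\in\mathbb Z\rangle$. A double multiplicative Poisson vertex algebra structure is the same thing as a double Poisson bracket [VdB] that commutes with $S$ and has $\{\!\{u_0,u_n\}\!\}=0$ for large $n$ [FV, §3.3]. We call this a *local double Poisson bracket*, and define its order as above.

**Theorem 3.** *The local double Poisson brackets of positive order on $\mathcal A$, or on $\mathcal R_1=\Bbbk\langle u_n\rangle$, are exactly*
$$\{\!\{u_i,u_j\}\!\}=r_{j-i}\;p(u_j)p(u_i)\otimes p(u_i)p(u_j), \tag{1.4}$$
*where $p\ne0$ is a polynomial of degree at most 1 and $r_{-n}=-r_n$ is a non-zero finitely supported sequence in $\Bbbk$.*

The bracket (1.4) is constant in the coordinate $u$ or $1/p(u)$. Brackets of order 0 on $\mathcal R_1$ are double Poisson brackets on $\Bbbk[u]$, which were classified in [VdB, Po]. So the classification on $\mathcal R_1$ is now complete.

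Section 7 adds two applications. The non-abelian Volterra and Bogoyavlensky lattices preserve no non-zero local double Poisson bracket. On the other hand, (1.4) carries an integrable hierarchy, which was sought in [FV, §6.4.1].

## 2. The leading coefficient

Let $P$ be a scalar local Poisson bracket of order $N\geq 1$. The first lemma is essentially contained in [DKVW, Pa].

**Lemma 2.1.**

(a) *For $i<j$, the entry $P_{ij}$ depends only on $u_i,\dots,u_j$.*

(b) *There is a local coordinate $x$, unique up to affine changes, in which $P_{0N}$ is independent of $x_0$ and $x_N$. We call it flat. In a flat coordinate,*
$$h_n:=P_{n,n+N}=C\exp\sum_{0<l<N}\theta_lx_{n+l}$$
*with constants $C,\theta_l$, and*
$$\partial_jP_{jk}=\sum_l\theta_lP_{j-N+l,k}\quad(j<k),\qquad \partial_jP_{ij}=\sum_l\theta_lP_{i,j+l}\quad(i<j). \tag{2.1}$$

(c) *If $\theta(z)=\sum\theta_lz^l$ is non-zero, with lowest exponent $s$ and highest exponent $m$, then $N=m+s$.*

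*Proof.* (a) Suppose the last variable of $P_{ij}$ is $u_l$ with $l>j$. The Jacobi identity for $u_i,u_j,u_{l+N}$ reads $\partial_lP_{ij}\cdot P_{l,l+N}=0$, a contradiction. The first variable is treated in the same way.

(b) For $i<j<k$ with $k-i>N$, the Jacobi identity now reads
$$\sum_{l\ge j}P_{il}\,\partial_lP_{jk}=\sum_{l\le j}P_{lk}\,\partial_lP_{ij}. \tag{2.2}$$
The triple $(-N,0,N)$ gives
$$\gamma:=\partial_0\log P_{0N}=\partial_0\log P_{-N,0}, \tag{2.3}$$
so $\gamma$ depends only on $u_0$. On a disc where $\gamma$ is holomorphic, the flat coordinates are the non-constant solutions of $x''=-\gamma x'$.

Work in such a coordinate and put $\theta_l=\partial_l\log h_0$. The triple $(0,N,k)$ gives $\partial_NP_{Nk}=\sum_l\theta_lP_{lk}$. For $k=l+N$ this is
$$\theta_lh_l=\partial_NP_{N,l+N}-\sum_{l'>l}\theta_{l'}P_{l',l+N}.$$
By downward induction, $\theta_l$ depends only on the $x_n$ with $n>l$. Since $\partial_n\theta_l=\partial_l\theta_n$, every $\theta_l$ is constant. The identities (2.1) are the cases $i=j-N$ and $k=j+N$ of (2.2).

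(c) By (2.1),
$$\partial_{N-m}P_{N-m,N}=\theta_mh_0,\qquad \partial_{N-s}P_{0,N-s}=\theta_sh_0. \tag{2.4}$$
Since $h_0$ depends on $x_s$ and $x_m$, part (a) gives $s\ge N-m$ and $m\le N-s$. ∎

From now on $x$ is flat. The *radius* of a function is the least $e\ge0$ such that it depends only on $x_{-e},\dots,x_e$.

**Lemma 2.2.** *Let $X=\sum\rho_k\partial_k$ be a derivation of the bracket, with $\rho_k=\varepsilon^kS^k\rho_0$ and $\varepsilon\in\mathbb C^\times$. Let $e$ be the radius of $\rho_0$. If $e>0$, then*
$$h_e\,\partial_e\rho_0+h_0\,\partial_N\rho_{N+e}=0, \tag{2.5}$$
*and both terms are non-zero. If $e=0$ and $\theta\ne0$, then $\rho_0$ is constant and $\theta(\varepsilon)\rho_0=0$.*

*Proof.* Use $X(P_{0k})=\{\rho_0,x_k\}+\{x_0,\rho_k\}$ with $k=N+e$. For $e>0$ this is (2.5), and one of the two terms is non-zero by the definition of $e$. For $e=0$ it reads $\sum\theta_l\rho_l=\partial_0\rho_0+\partial_N\rho_N$. Applying $\partial_s$ gives $\partial_s\rho_s=0$, and the claim follows. ∎

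## 3. Factorization

In this section $\theta\ne0$. Put $\Theta=z^N\bar\theta$. Its lowest term is $\theta_mz^s$ and its highest term is $\theta_sz^m$. For $p<k$ put
$$v_{p,k}(z)=\sum_i(\partial_pP_{ik})\,z^i.$$

**Lemma 3.1.** *There is a polynomial $a$ of degree $s$, with $a_0\neq0$, such that*
$$\Theta a=-z^s(1+z^m). \tag{3.1}$$
*It divides $v_{p,k}$ if $k-p>s$ or $k-p=m$.*

*Proof.* The exponents of $v_{p,k}$ lie in $[k-N,p]$, so those of $\Theta v_{p,k}$ lie in $[k-m,p+m]$. For $p<j<k$, (2.1) gives $[\Theta v_{p,k}]_j=\partial_p\partial_jP_{jk}=0$. Hence
$$\Theta v_{p,k}=f+z^mg,$$
where $f$ and $g$ have exponents in $[k-m,p]$.

For $(p,k)=(s,N)$ this interval is a single point, and (2.4) gives $\Theta v_{s,N}=\theta_s\theta_mh_0\,z^s(1+z^m)$. So $a$ exists, and it divides $v_{p,k}$ when $k-p=m$.

In general it follows that $\Theta$ divides $f-g$. If $k-p>s$, the exponents of $f-g$ lie in an interval of length less than $m-s$, so $f=g$. Then $v_{p,k}=-z^{-s}af$. ∎

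By (3.1), $a$ has simple roots and $a(1)\ne0$.

**Lemma 3.2.** *If $a(\varepsilon)=0$, then the functions $\rho_k=\sum_i\varepsilon^iP_{ik}$ are constant.*

*Proof.* The locally finite sum $X_\varepsilon=\sum_i\varepsilon^i\{x_i,\cdot\}=\sum_k\rho_k\partial_k$ satisfies the hypothesis of Lemma 2.2. It is enough to show that $e=0$.

Suppose $e>0$. Then $0\ne\partial_N\rho_{N+e}=v_{N,N+e}(\varepsilon)$, so $e\le s$ and $e\ne m$ by Lemma 3.1. By (2.5), $h_e/h_0$ is independent of $x_l$ for $e<l<N$. That is,
$$\theta_{l-e}=\theta_l\qquad(e<l<N).$$
If $e<s$, the case $l=s$ gives $\theta_s=0$, which is false.

So $e=s$ and $(z^s-1)\theta=\theta_mz^N-\theta_sz^s$. Setting $z=1$ gives $\theta_m=\theta_s$, so $\theta$ divides $z^m-1$. By (3.1) it also divides $z^m+1$. Thus $\theta$ is a monomial and $m=s=e$, a contradiction. ∎

Let $\mathbf a$ be the matrix $(a_{i-\alpha})$, and put $D_\alpha=\sum_ia_{i-\alpha}\partial_i$. Multiplication by $\mathbf a$ is injective on finitely supported vectors.

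Since $a(1)\ne0$, we can let $\log w_i$ range over a small disc that (1.1) maps into the domain of $x$. Any finite set of the $x_n$ is linearly independent as functions of $\log w$. So functions of $x$ embed into functions of $w$, and $D_\alpha$ becomes $w_\alpha\,\partial/\partial w_\alpha$. For a function $f$ of $x$,
$$\sum_\nu(D_\nu f)z^\nu=\bar a(z)\sum_l(\partial_lf)z^l. \tag{3.2}$$

**Proposition 3.3.** *There is a unique decomposition $P=R+\mathbf a\Psi\mathbf a^T$ with lattice matrices $R,\Psi$ and $R_{0n}=0$ for $n>s$. It has the following properties.*

(a) *$R_{ik}=r_{i-k}$ is constant.*

(b) *$Q_{\alpha\beta}:=w_\alpha w_\beta\Psi_{\alpha\beta}$ depends only on the $w_l$ with $l$ strictly between $\alpha$ and $\beta$. The matrix $Q$ has order $m$, and $Q_{0m}$ is constant.*

(c) *Put $r=\sum r_nz^n$ and $\lambda=r/(a\bar a)$. For $i<k$,*
$$\Lambda_{ik}(z):=\lambda(z)\sum_\nu(D_\nu\Psi_{ik})z^\nu$$
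*is a Laurent polynomial with exponents in $[i,k]$.*

*Proof.* If $\Psi$ has order $n\ge1$, then $\mathbf a\Psi\mathbf a^T$ has order $n+s$ and leading entry $a_0a_s\Psi_{0n}$. Removing the diagonals of $P$ one at a time gives existence and uniqueness. It also shows that $\Psi$ has order $m$ and that $\Psi_{0m}=h_0/(a_0a_s)$.

(a) Fix $p$ and consider the skew-symmetric Laurent polynomial $B(y,z)=\sum(\partial_pR_{ik})y^iz^k$. For each root $\varepsilon$ of $a$ we have $\sum_i\varepsilon^iR_{ik}=\rho_k$, so $B(\varepsilon,z)=0$ by Lemma 3.2. Hence $B=a(y)a(z)B_1$ with $B_1$ skew-symmetric. If $B_1\ne0$, it contains a monomial $y^iz^k$ with $k>i$. Then $B$ contains one with $k-i>s$, which is impossible. So $\partial_pR=0$.

(b) We first show that
$$\text{for }\alpha<\beta,\ \Psi_{\alpha\beta}\text{ depends only on the }x_p\text{ with }\alpha+s\le p\le\beta. \tag{3.3}$$
Suppose $\partial_p\Psi_{\alpha\beta}\ne0$ for some pair with $\alpha,\beta>p-s$. Take such a pair with $\alpha+\beta$ maximal. Then $\partial_pP_{\alpha+s,\beta+s}=a_s^2\,\partial_p\Psi_{\alpha\beta}\ne0$, contrary to Lemma 2.1(a). Similarly, a pair with $\alpha,\beta<p$ and $\alpha+\beta$ minimal would give $\partial_pP_{\alpha\beta}=a_0^2\,\partial_p\Psi_{\alpha\beta}\neq0$. This proves (3.3).

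Consequently $D_\nu\Psi_{\alpha\beta}=0$ for $\nu\notin[\alpha,\beta]$. On $\Psi_{\alpha\beta}$ we have $D_\alpha=a_s\partial_{\alpha+s}$ and $D_\beta=a_0\partial_\beta$.

Now substitute the decomposition into (2.1). The matrix $R$ drops out, since it is constant and the entries on the right of (2.1) are at distance more than $s$ from the diagonal. Using (3.1) we get, for $j<k$ and for $i<j$ respectively,
$$\sum_\beta a_{k-\beta}D_{j-s}\Psi_{j-s,\beta}=-\sum_\beta a_{k-\beta}(\Psi_{j-s,\beta}+\Psi_{j-N,\beta}),$$
$$\sum_\alpha a_{i-\alpha}D_j\Psi_{\alpha j}=-\sum_\alpha a_{i-\alpha}(\Psi_{\alpha j}+\Psi_{\alpha,j+m}).$$
The last term in each line vanishes because $\Psi$ has order $m$. Both systems are triangular. Downward induction on $\beta-\alpha$ gives
$$D_\alpha\Psi_{\alpha\beta}=D_\beta\Psi_{\alpha\beta}=-\Psi_{\alpha\beta}.$$
So $Q_{\alpha\beta}$ is independent of $w_\alpha$ and $w_\beta$. Finally, (3.1) gives $\theta\bar a=-(1+z^m)$, so $h_0=C/(w_0w_m)$ and $Q_{0m}$ is constant.

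(c) The derivation $X_\varepsilon$ has constant coefficients and preserves the bracket. So it kills the entries of $P$, and hence those of $\Psi$. But $X_\varepsilon(f)$ is the value at $z=\varepsilon$ of $r(z)\sum(\partial_lf)z^l$. Therefore $a$ divides $r\sum(\partial_l\Psi_{ik})z^l$, and by (3.2) the quotient is $\Lambda_{ik}$. By (3.3) the dividend has exponents in $[i,k+s]$, which gives the claim. ∎

**Lemma 3.4.** *Let $P=R+\mathbf a\Psi\mathbf a^T$ be any lattice matrix with properties (a) and (c) above. It is Poisson if and only if, for all $i<j<k$,*
$$\sum_l\Big(Q_{il}\frac{\partial Q_{jk}}{\partial w_l}-Q_{lk}\frac{\partial Q_{ij}}{\partial w_l}-Q_{jl}\frac{\partial Q_{ik}}{\partial w_l}\Big)=E_{ijk}, \tag{3.4}$$
*where $E_{ijk}=w_iw_jw_k[\Lambda_{ik}]_j$.*

*Proof.* Put $\Lambda_{ki}=-\Lambda_{ik}$. By (3.2),
$$\{x_i,\Psi_{\beta\gamma}\}=\sum_\alpha a_{i-\alpha}\Big([\Lambda_{\beta\gamma}]_\alpha+\sum_\nu\Psi_{\alpha\nu}D_\nu\Psi_{\beta\gamma}\Big).$$
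So the Jacobiator of $P$ is obtained by applying $\mathbf a$ in all three indices to
$$J_{\alpha\beta\gamma}=\sum_{\rm cyclic}\Big([\Lambda_{\beta\gamma}]_\alpha+\sum_\nu\Psi_{\alpha\nu}D_\nu\Psi_{\beta\gamma}\Big).$$
This tensor vanishes when its indices are far apart, so $P$ is Poisson if and only if $J=0$.

For $i<j<k$, the first part of $J_{ijk}$ is $-[\Lambda_{ik}]_j$, by (c). The second part is the Jacobiator of the bivector $Q$ in the coordinates $\log w$. Multiplying by $w_iw_jw_k$ gives (3.4). ∎

## 4. Proof of Theorem 1

In this section $\partial_l=\partial/\partial w_l$. The first half of the next proof uses Dubrovin's idea [D] of grouping the lattice into blocks.

**Lemma 4.1.** *Let $Q$ be a lattice matrix with the properties in Proposition 3.3(b). Suppose that (3.4) holds, either with $E$ as in Lemma 3.4 or with $E=0$. Then the entries of $Q$ are polynomials of degree at most 1. If $E=0$, they are constant.*

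*Proof.* **The entries are polynomials.** Let $I=\{0,\dots,m-1\}$, and let $M=(Q_{il})$ with $-m\le i<0$ and $l\in I$. This matrix is triangular, with non-zero constant diagonal. For $m\le k<2m$ put
$$Z_k=\sum_{l\in I}Q_{lk}\partial_l,\qquad A_k=(\partial_lQ_{jk})_{l,j\in I}.$$
For these $i,k$ we have $Q_{ik}=0$ and $E_{ijk}=0$. So (3.4) says that $Z_k(M)=MA_k$.

The coefficients of $Z_k$ and the entries of $A_k$ are independent of $w_0$. Hence $\partial_0M$ satisfies the same equations, and $Z_k(T)=0$ for $T=(\partial_0M)M^{-1}$. The coefficient matrix of the $Z_k$ is $S^mM$, which is invertible. Therefore $\partial_0T=0$.

Since $T$ is strictly triangular, $\partial_0^mM=T^mM=0$. Every entry of $Q$ that depends on $w_0$ is, up to sign, an entry of $M$. By shift invariance, $\partial_l^mQ=0$ for all $l$.

**A formula for $E$.** When $E$ is as in Lemma 3.4, we can now write $\Psi_{ik}=\sum c_\ell w^\ell$ as a finite sum with $c_\ell\ne0$. Monomials are linearly independent. So (3.2) and Proposition 3.3(c) show that, for each $\ell$ that occurs,
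$$\bar a\text{ divides }\ell,\quad\text{and}\quad\lambda\ell\text{ is a Laurent polynomial with exponents in }[i,k]. \tag{4.1}$$
Moreover
$$E_{ijk}=w_iw_jw_k\sum_\ell c_\ell\,[\lambda\ell]_j\,w^\ell. \tag{4.2}$$
In particular, $\deg E_{ijk}\le\deg Q_{ik}+1$.

**The degree.** Let $d$ be the maximal degree of the entries of $Q$. Suppose that $d\ge2$, or that $d=1$ and $E=0$. Let $\hat Q$ be the homogeneous part of degree $d$, and let $n$ be its order. Let $w_t$ be the last variable of $\hat Q_{0n}$, so that $0<t<n$.

Take the part of degree $2d-1$ of (3.4) for $(i,j,k)=(0,n,n+t)$. Since $\deg Q_{0,n+t}<d$, the third term and $E$ contribute nothing. The first term contributes nothing, because it involves only $l>n$, where $\hat Q_{0l}=0$. The second term gives $\hat Q_{t,t+n}\,\partial_t\hat Q_{0n}=0$, a contradiction. ∎

*Proof of Theorem 1.* Suppose first that $\theta=0$. By (2.1), $P_{ij}$ is independent of $x_i$ and $x_j$. Lemma 4.1 applies with $w=x$, $Q=P$, $m=N$ and $E=0$, so $P$ is constant. (This case is also stated in [Pa].)

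Now let $\theta\ne0$. By Proposition 3.3, $P$ has the form (1.2), and by Lemma 4.1 the entries of $Q$ have degree at most 1. Let $q_n$ be the constant term of $Q_{0n}$. It corresponds to $\ell=-(1+z^n)$. Since $\bar r=-r$ and $a(1)\neq0$, we have $\bar\lambda=-\lambda$ and $\lambda(1)=0$.

*Case 1: $\lambda=0$.* Then $E=0$, so $Q$ is constant. By (4.1) the bracket has type A.

*Case 2: $\lambda\ne0$ and $Q$ is constant.* Then (3.4) says that $E=0$. If $q_n\ne0$, it follows from (4.1) and (4.2) that $\lambda\cdot(1+z^n)$ has only the exponents $0$ and $n$. Since $\lambda(1)=0$, it equals $\kappa(z^n-1)$. This can hold for only one $n$, so $n=m$. The conditions on $a$ are (4.1) and the fact that $a\bar a\lambda$ is a Laurent polynomial. This is type B.

*Case 3: $\lambda\neq0$ and some $Q_{0n}$ contains a term $cw_b$ with $c\ne0$.* This term corresponds to $\ell=-(1-z^b+z^n)$. The left side of (3.4) has no quadratic terms, so $[\lambda\ell]_j=0$ for $0<j<n$. Hence
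$$\lambda=\kappa\,\frac{z^n-1}{1-z^b+z^n}.$$
The identity $\bar\lambda=-\lambda$ forces $n=2b$. Also $\lambda=-\kappa(1+z^b+\cdots)$ determines $b$. So, up to shifts, $Q$ has only one linear term.

The function $\lambda$ has a pole at $\exp(\pi\sqrt{-1}/3b)$. By (4.1), $q_n\ne0$ is therefore possible only when $n$ is an odd multiple of $3b$. The third term of (3.4) now vanishes, and its left side equals
$$c\,\big(\delta_{k-j,2b}\,Q_{i,j+b}-\delta_{j-i,2b}\,Q_{i+b,k}\big). \tag{4.3}$$
For $n>3b$, the constant term of (3.4) for the triple $(0,n-b,n+b)$ gives $cq_n=0$. Hence $m=3b$, and $q=q_{3b}$ is the only non-zero constant term.

Now (4.3) equals $c^2w_j$ if $(j-i,k-j)=(b,2b)$, equals $-c^2w_j$ if $(j-i,k-j)=(2b,b)$, and vanishes otherwise. On the other hand,
$$-\lambda\cdot(1+z^{3b})=\kappa(1+z^b-z^{2b}-z^{3b}),$$
so in the same three cases $E_{ijk}$ equals $\kappa qw_j$, $-\kappa qw_j$ and $0$. Thus (3.4) is equivalent to $c^2=\kappa q$. The conditions on $a$ follow as in Case 2. This is type C.

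*Existence.* For the data in the table, the divisibility conditions make (1.2) a lattice matrix of functions of $x$. They also give (4.1), and hence property (c) of Proposition 3.3. The computations above verify (3.4), so the bracket is Poisson by Lemma 3.4.

*Uniqueness.* Let $m=\operatorname{ord}Q$. In (1.2) the coordinate $x$ is flat, with $\theta=-(1+z^m)/\bar a$, and the constant part has order at most $s$. So $P$ and $x$ determine $a$, and then $\lambda$ and $Q$ by Proposition 3.3. The coordinate $x$ is unique up to affine changes. Scaling $x$ rescales $a$, and translating $x$ rescales $w$. ∎

## 5. Proof of Theorem 2

**The pencils.** Let $P$ have the maximal order $N$ in the space, let $x$ be flat for $P$, and let $P'$ be a second basis element. Put $f=P'_{0N}/h_0$.

Apply (2.3) to $P+tP'$. For all but at most one $t$, the function $\gamma_t=\partial_0\log(1+tf)$ depends only on $x_0$, and $S^N\gamma_t=\partial_N\log(1+tf)$. Expanding $\partial_N\gamma_t=0$ in $t$ gives $\partial_0\partial_Nf=0$ and $\partial_0f\cdot\partial_Nf=0$. Hence $\gamma_t=0$, and $x$ is flat for $P+tP'$.

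By Lemma 2.1(b), $\partial_lf/(1+tf)$ is then constant for infinitely many $t$. This forces $f$ to be constant. Replacing $P'$ by $P'-fP$, we may assume that $P'$ has order less than $N$.

All the brackets $P+tP'$ now have the same leading coefficient. If $\theta=0$, they are all constant. Otherwise they share $a$, $m$ and $q=Q_{0m}$, and their data $(\lambda,Q)$ are affine in $t$. One type occurs for infinitely many $t$.

- If it is type A, we are in case 2.
- If it is type B, only $\kappa$ varies and we are in case 3.
- If it is type C, then $c(t)^2=\kappa(t)q$ with $c$ and $\kappa$ affine. Both are then constant, so $P'=0$, which is excluded.

**The equations.** If $\dot x_0=F$ is Hamiltonian, then $\sum(S^nF)\partial_n$ is a derivation of the bracket. We also use that a constant-coefficient operator $g(S)$ with $g(1)\ne0$ is injective on functions, as one sees from the last variable.

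*Case 1.* Here $F$ preserves constant brackets of two different orders $N$ and $N'$. Suppose some $\partial_lF$ is non-constant, and let $e$ be the largest $|l|$ for which this happens. The identity $\{F,x_k\}+\{x_0,S^kF\}=0$ for $k=N+e$ shows that $\partial_eF+S^{N+e}\partial_{-e}F$ is constant. The same holds with $N'$. So $\partial_{-e}F$ is non-constant while $(S^N-S^{N'})\partial_{-e}F$ is constant. This is impossible, so $F$ is affine linear.

*Case 2.* The substitution (1.1) is a Poisson map for both constant brackets $Q$ and $Q'$. The two Hamiltonians define equations $\dot w_0=w_0G$ and $\dot w_0=w_0G'$ with
$$a(S^{-1})G=F=a(S^{-1})G'.$$
Hence $G=G'$, and Case 1 applies to the equation for $w$.

*Case 3.* Let $P$ be the bracket with $(\kappa,q)=(0,1)$, and let $R$ be the one with $(\kappa,q)=(-1,0)$. The bracket $R$ is constant of order $s$. Put $y_n=\log U_n=\theta(S)x_n$.

For $R$, the only non-zero bracket $\{y_0,y_k\}$ with $k>0$ is $\{y_0,y_m\}=1$, because $\theta\bar\theta r=z^{-m}-z^m$. For $P$, the non-zero ones are $\{y_0,y_m\}=U_0+U_m$ and $\{y_0,y_{2m}\}=U_m$. These are the $m$-stretched brackets (1.3).

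We use the following standard fact [FT; DKVW, §7]. For each $j\ge1$ the $j$-th Volterra flow is Hamiltonian for both brackets (1.3), and its last variable is $U_j$. Stretch its two Hamiltonians and regard them as functions of $x$. Since $\theta(S)$ is injective, they define the same equation $\dot x_0=F_j$. The last variable of $F_j$ is $x_{jm}$, so $F_j$ has radius $jm$ by Lemma 2.2.

Let $F$ preserve both brackets and have radius $e>0$. Put $f=\partial_eF\ne0$. Identity (2.5) for $R$ and for $P$ gives
$$h_e\,f=h_0\,S^mf. \tag{5.1}$$
The functions $\eta_l=\partial_l\log f$ therefore satisfy $\eta_l=S^m\eta_{l-m}+\theta_l-\theta_{l-e}$. They vanish for $l\ll0$, so they are all constant, and
$$(z^m-1)\,\eta(z)=(z^e-1)\,\theta(z).$$
Since $\theta$ is coprime to $z^m-1$, we get $e=jm$ for some $j$.

The ratio of two non-zero solutions of (5.1) is $S^m$-invariant, hence constant. So subtracting a multiple of $F_j$ from $F$ makes $\partial_eF$ vanish, and this lowers the radius by Lemma 2.2. At radius 0 the same lemma gives $F=0$, since $\theta(1)\ne0$. Thus $F$ is a linear combination of the $F_j$. ∎

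## 6. Proof of Theorem 3

The brackets (1.4) are Poisson by [FV, Proposition 4.7]. A double Poisson bracket on $\mathcal R_1$ extends to $\mathcal A$, so it suffices to classify brackets on $\mathcal A$.

### Notation

Put $P_{ij}=\{\!\{u_i,u_j\}\!\}$, and write tensors as $T=T'\otimes T''$ with summation understood. Then $P_{ji}=-P_{ij}''\otimes P_{ij}'$. We use the outer bimodule structure $fTg=fT'\otimes T''g$. The *first factors* of $T$ are the elements of the smallest subspace $V$ with $T\in V\otimes\mathcal A$. *Second factors* are defined likewise. Let $\mathcal A_I$ be generated by the $u_n^{\pm1}$ with $n\in I$.

Let $\partial_l:\mathcal A\to\mathcal A\otimes\mathcal A$ be the derivation with $\partial_lu_n=\delta_{ln}1\otimes1$, and put
$$Y_i(f)=\{\!\{u_i,f\}\!\}=\sum_l(\partial_lf)'P_{il}'\otimes P_{il}''(\partial_lf)''.$$
If the order is $N$, the Jacobi identity gives
$$(Y_k\otimes1)P_{ij}=(1\otimes Y_i)P_{kj}\qquad(|i-k|>N). \tag{6.1}$$

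We use three elementary facts.

**(F1)** In $\partial_lf$, each occurrence of $u_l^{\pm1}$ in a reduced word of $f$ gives one term, and no terms cancel. So $\partial_lf=0$ if and only if $f$ is free of $u_l$. Also, $\partial_lf\in\mathcal A\otimes1$ if and only if $f=f_0+f_1u_l$ with $f_0,f_1$ free of $u_l$.

**(F2)** A free group has a bi-invariant total order. So tensor products of copies of $\mathcal A$ and $\mathcal A^{\rm op}$ are domains. In any tensor slot, the largest group element in a product is the product of the largest ones in the factors. The same holds for the smallest.

**(F3)** The class of brackets is preserved by *reflection*, $u_n\mapsto u_{-n}$. It is also preserved by *reversal*, which reads all words and tensors backwards.

### Step 1. Support

We claim that $P_{ij}\in\mathcal A_{[i,j]}^{\otimes2}$ for $i\le j$. This step also covers $N=0$.

Suppose the last variable of $P_{ij}$ is $u_l$ with $l>j$, and put $k=l+N$. By (6.1), both $Y_k\otimes1$ and $1\otimes Y_k$ kill $P_{ij}$. Here $Y_k$ acts only through $u_l$. By (F2), both $\partial_l\otimes1$ and $1\otimes\partial_l$ kill $P_{ij}$, contrary to (F1). Reflection handles the first variable.

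### Step 2. The end variables

Let $N\ge1$. Put $u=u_j$, $F=P_{j-N,j}$ and $G=P_{kj}$ with $k>j$. Then (6.1) reads
$$(Y_k\otimes1)F=G'\otimes(\partial_jG'')'F'\otimes F''(\partial_jG'')''.$$
On the left, the third slot contains only second factors of $F$. Comparing the largest and smallest group elements in this slot gives $(1\otimes\partial_j)G\in\mathcal A\otimes\mathcal A\otimes1$. So $G=G_0+G_1u$, where the second factors of $G_0,G_1$ lie in $\mathcal A_{>j}$, and
$$(Y_k\otimes1)F=G_1\diamond F,\qquad\text{where } G\diamond F:=G'\otimes G''F'\otimes F''. \tag{6.2}$$
By (F3) we also have $F=F_0+uF_1$, where the first factors of $F_0,F_1$ lie in $\mathcal A_{<j}$.

Take $k=j+N$. The left side of (6.2) is then $G\diamond F_1$, so $G_0\diamond F_1=G_1\diamond F_0$. Multiplication $\mathcal A_{>j}\otimes\mathcal A_{<j}\to\mathcal A$ is injective, so $G_0\otimes F_1=G_1\otimes F_0$. Hence there is a polynomial $p(u)=p_0+p_1u\ne0$ with $G_\nu=p_\nu\tilde G$ and $F_\nu=p_\nu\tilde F$ for $\nu=0,1$. It follows that the first factors of $P_{0N}$ lie in
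$$p(u_N)\mathcal A_{[0,N)}\cap\mathcal A_{(0,N]}\,p(u_0)=p(u_N)\,\mathcal A_{(0,N)}\,p(u_0).$$
To see the equality, specialize $u_N$ to a generic scalar.

### Step 3. The leading coefficient

Write $P_{0N}=\sum_\mu p(u_N)f_\mu p(u_0)\otimes g_\mu$ with the $g_\mu$ linearly independent and $f_\mu\ne0$. For $j=N$ and any $k>N$, (6.2) becomes
$$p(u_N)\,Y_k(f_\mu)=(p_0G_1-p_1G_0)\,f_\mu. \tag{6.3}$$

Suppose some $f_\mu$ is non-constant. Let $s$ and $t$ be the smallest and largest indices of variables occurring in the $f_\mu$. Choose $f_\mu$ involving $u_t$, and take $k=t+N$. Then
$$Y_k(f_\mu)=(\partial_tf_\mu)'P_{kt}'\otimes P_{kt}''(\partial_tf_\mu)''.$$
The second factors of $P_{kt}$ are the first factors of $S^tP_{0N}$, so they involve $u_{s+t}$. By (F1) and (F2), $1\otimes\partial_{s+t}$ does not kill the left side of (6.3). It does kill the right side if $s+t\le N$. Hence $s+t>N$.

Reflection combined with reversal replaces $(s,t)$ by $(N-t,N-s)$. So also $s+t<N$, a contradiction.

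Thus the $f_\mu$ are constant, and (6.3) gives $p_0G_1=p_1G_0$ for all $k$. This says that, for $i<j$, the first factors of $P_{ij}$ lie in $\mathcal A_{(i,j]}\,p(u_i)$. Applying (F3), we obtain a second polynomial $\tilde p=\tilde p_0+\tilde p_1u$ such that, for all $i<j$,
$$P_{ij}=p(u_j)H_{ij}'\,p(u_i)\otimes\tilde p(u_i)H_{ij}''\,\tilde p(u_j),\qquad H_{ij}\in\mathcal A_{(i,j)}^{\otimes2}, \tag{6.4}$$
and $H_{0N}=c\,1\otimes1$ with $c\ne0$.

### Step 4. The diagonal term

Write $P_{00}=K(x,y)$ as a skew-symmetric Laurent polynomial. Here $x,y,z$ stand for $u_0$ in the first, second and third tensor slots. Put $\Delta=p_1\tilde p_0-\tilde p_1p_0$.

Consider the Jacobi identity
$$(Y_0\otimes1)P_{0N}-(1\otimes Y_0)P_{0N}=\{\!\{P_{00},u_N\}\!\}_L.$$
In the middle slot, $u_N$ occurs only through $p_1\tilde p(u_N)-\tilde p_1p(u_N)=\Delta$. Cancelling $c\,p(u_N)$ on the far left and $\tilde p(u_N)$ on the far right leaves
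$$c\Delta\,p(x)(p\tilde p)(y)\tilde p(z)+p_1K(x,y)\tilde p(z)+\tilde p_1p(x)K(z,y)=p(x)\tilde p(z)\frac{K(x,y)-K(z,y)}{x-z}.$$
Equivalently,
$$c\Delta\,(p\tilde p)(y)\,(x-z)\,p(x)\tilde p(z)=K(x,y)(p\tilde p)(z)-K(z,y)(p\tilde p)(x).$$
The right side is skew-symmetric in $x,z$. The left side is so only if $\Delta=0$. We may therefore take $\tilde p=p$. Then $K(x,y)/(p(x)p(y))^2$ is independent of $x$ and skew-symmetric, so $P_{00}=0$.

### Step 5. The lower coefficients

Let $f\in\mathcal A_{(i,j)}$ be a second factor of $H_{ij}$. We claim that, for $i<l<j$,
$$B_l:=(\partial_lf)'\otimes p(u_l)(\partial_lf)''\in\mathcal A\otimes\mathcal A_{>l}. \tag{6.5}$$
Take $k=l+N$. By (6.1), $(1\otimes Y_k)P_{ij}=(Y_i\otimes1)P_{kj}$, and the third slot of this tensor lies in $\mathcal A_{\ge j}$. So $Y_k(p(u_i)fp(u_j))\in\mathcal A\otimes\mathcal A_{\ge j}$. Since $Y_k(u_i)=0$ and $Y_k(u_j)\in\mathcal A_{\geq j}^{\otimes2}$, facts (F1) and (F2) give $Y_k(f)\in\mathcal A\otimes\mathcal A_{\ge j}$.

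Now expand $Y_k(f)$ as a sum over the variables $u_{l'}$ with $l'\ge l$. By (6.4) and downward induction on $l$, the terms with $l'>l$ lie in $\mathcal A\otimes\mathcal A_{>l}$. Hence so does the remaining term,
$$-c\,B_l'\,p(u_l)p(u_k)\otimes p(u_k)B_l''.$$
This proves (6.5). Up to a scalar there are three possibilities for $p$.

*Suppose $p$ has a root $\alpha\ne0$.* Substituting $u_l=\alpha$ in the second slot kills $B_l$, and by (6.5) it leaves $B_l$ unchanged. So $\partial_lf=0$ for all $l$, and $f$ is constant. By reversal, the first factors of $H_{ij}$ are constant too.

*Suppose $p=1$.* By (6.5) and (F1), $f$ contains no $u_l^{-1}$. By reversal, all the $P_{ij}$ are polynomial. Their homogeneous part $\hat P$ of top degree is again a local double Poisson bracket, of some positive order $n$. By (6.4), $\hat P_{0n}$ is free of $u_0$ and $u_n$. Step 3, applied to $\hat P$, then shows that $\hat P_{0n}$ is constant. So the top degree is 0.

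*Suppose $p=u$.* The automorphism $u_n\mapsto u_n^{-1}$ reduces this to the case $p=1$.

In each case all $H_{ij}$ are constant, which gives (1.4). ∎

## 7. Two applications

Casati and Wang found non-local Hamiltonian structures for the non-abelian Volterra and Narita–Itoh–Bogoyavlensky lattices [CW2, CW3]. For double Poisson brackets, non-locality cannot be avoided.

**Corollary 7.1.** *For $n\ge1$, the flow of $\dot u_0=F=\sum_{l=1}^n(u_lu_0-u_0u_{-l})$ preserves no non-zero local double Poisson bracket on $\mathcal A$. In particular, it is not Hamiltonian for any such bracket.*

*Proof.* Hamiltonian derivations preserve the bracket [FV, Lemma 6.1]. Suppose the flow preserves a bracket of order $N$, and take $k=N+n$. The identity $\{\!\{F,u_k\}\!\}+\{\!\{u_0,S^kF\}\!\}=0$ reads
$$P_{nk}'u_0\otimes P_{nk}''=u_kP_{0N}'\otimes P_{0N}''.$$
So the space of second factors of $P_{0N}$ is $S^n$-invariant, and hence consists of constants. If $N=0$, skew-symmetry then gives $P_{00}=0$. If $N>0$, Theorem 3 shows that $p$ is constant, and the identity becomes $u_0=u_k$. Both are contradictions. ∎

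Fairon and Valeri report that they could not construct an integrable hierarchy on $\mathcal R_1$ from the local brackets they classified [FV, §6.4.1]. Here is one. Take (1.4) with $p=u$ and $r_{-1}=-r_1=1$, all other $r_n$ being zero. Write $\int$ for the class modulo commutators and the image of $S-1$. Define
$$g_k=\sum u_{n_0}u_{n_1}\cdots u_{n_{2k}}\quad(k\ge0),\qquad H_k=\frac1{2k}\sum u_{n_0}\cdots u_{n_{2k-1}}\quad(k\ge1),$$
where both sums run over the walks with steps $\pm1$ and $n_0=n_{2k}=0$.

**Proposition 7.2.** *The functionals $\int H_k$ are linearly independent and in involution. Their flows are*
$$\dot u_0=u_0\,(Sg_k-S^{-1}g_k)\,u_0.$$

*Proof.* The variational derivative satisfies $u_0\,\delta H_k\,u_0=g_k$, which gives the flows. The $g_k$ have different degrees, which gives independence. It remains to show that $\int g_a(Sg_b-S^{-1}g_b)=0$.

This is a signed sum of the classes $\int u_{n_0}\cdots u_{n_{L-1}}$ over closed walks $n:\mathbb Z/L\to\mathbb Z$ up to translation, where $L=2a+2b+2$. The coefficient is $\pm1$ if $n_{2a}=n_0$ and $n_{-1}=n_{2a+1}=n_0\pm1$, and it is 0 otherwise.

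Put $d_i=n_{i+2a+1}-n_i$. These numbers are odd, and consecutive ones differ by at most 2. So the coefficient equals $\frac12(\operatorname{sgn}d_0-\operatorname{sgn}d_{-1})$. Rotating a walk does not change the class of its word, and the sum of the coefficients over all rotations telescopes to zero. ∎

For $k=0$ the same formula gives the known matrix modified Volterra lattice $\dot u_0=u_0(u_1-u_{-1})u_0$ [ASY]. The case $b=0$ of the proof shows that it conserves every $\int H_k$.

## References

[ASY] V. E. Adler, S. I. Svinolupov, R. I. Yamilov, *Multi-component Volterra and Toda type integrable equations*, Phys. Lett. A 254 (1999), 24–36.

[BL] V. Brazhnikov, S. Lukyanov, *Angular quantization and form factors in massive integrable models*, Nucl. Phys. B 512 (1998), 616–636.

[CV] M. Casati, D. Valeri, *Multi-component Hamiltonian difference operators*, Nonlinearity 38 (2025), 105023.

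[CW1] M. Casati, J. P. Wang, *A Darboux–Getzler theorem for scalar difference Hamiltonian operators*, arXiv:1810.08446.

[CW2] M. Casati, J. P. Wang, *Recursion and Hamiltonian operators for integrable nonabelian difference equations*, Nonlinearity 34 (2021), 205–236.

[CW3] M. Casati, J. P. Wang, *Hamiltonian structures for integrable nonabelian difference equations*, Comm. Math. Phys. 392 (2022), 219–278.

[D] B. A. Dubrovin, *Differential-geometric Poisson brackets on a lattice*, Funktsional. Anal. i Prilozhen. 23:2 (1989), 57–59.

[DGV] M. Dell'Atti, G. Gubbiotti, P. Vergallo, *Discrete differential-geometric Poisson brackets: general theory and explicit constructions*, arXiv:2609.40049.

[DKVW] A. De Sole, V. G. Kac, D. Valeri, M. Wakimoto, *Poisson λ-brackets for differential-difference equations*, Int. Math. Res. Not. 2020, no. 13, 4144–4190; arXiv:1806.05536.

[FR] E. Frenkel, N. Reshetikhin, *Quantum affine algebras and deformations of the Virasoro and W-algebras*, arXiv:q-alg/9505025.

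[FT] L. D. Faddeev, L. A. Takhtajan, *Liouville model on the lattice*, Lecture Notes in Phys. 246 (1986), 166–179.

[FV] M. Fairon, D. Valeri, *Double multiplicative Poisson vertex algebras*, arXiv:2110.03418.

[K] T. Kojima, *Quadratic relations of the deformed W-algebra for the twisted affine Lie algebra of type $A_{2N}^{(2)}$*, arXiv:2108.13883.

[Pa] E. Parodi, *On classification of discrete, scalar-valued Poisson brackets*, J. Geom. Phys. 62 (2012), 2059; arXiv:1109.4327.

[Po] G. Powell, *On double Poisson structures on commutative algebras*, J. Geom. Phys. 110 (2016), 1–8.

[VdB] M. Van den Bergh, *Double Poisson algebras*, Trans. Amer. Math. Soc. 360 (2008), 5711–5769.
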